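# Sherrington–Kirkpatrick Phase Transitions in a Spatial Photonic Ising Machine with Linearly Many Pixels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gauge transformation lets one phase modulator simulate a Mattis magnet, but programming a frustrated, fully connected spin glass in a single exposure takes order $N^2$ pixels. Here we propose a random gauge transformation that uses $\alpha$ pixels per spin, one lens and one fixed Fourier-plane mask. We prove that, for large $N$, its free energy equals that of the Sherrington–Kirkpatrick model up to an error that is stretched-exponentially small in $\alpha$. This holds at every positive temperature, including the replica-symmetry-broken phase, and with any additional Hamiltonian. Accuracy $\varepsilon$ therefore costs $N\,\mathrm{polylog}(1/\varepsilon)$ pixels, whereas diluting the bonds costs order $N/\varepsilon$. For a mask with $L$ gray levels the error is $O(\alpha^{1-L})$, and we show that this exponent is exact. The ensemble of couplings is unchanged by static phase errors on the modulator.

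---

Light can evaluate the energy of many interacting spins in parallel, which makes it useful for both optimization and statistical physics. In the spatial photonic Ising machine [1], a spatial light modulator (SLM) writes the spins on a wavefront and a lens makes them interfere. Fang, Huang and Ruan [2] introduced a gauge transformation that places both spins and couplings on one phase-only SLM, and measured the phase diagram of 100 spins. Their couplings are of Mattis type. The model is thus unfrustrated, and its glassy phase is a ferromagnet in another gauge.

The standard frustrated system is the Sherrington–Kirkpatrick (SK) model [3], whose free energy is given by the Parisi formula [4]. Later machines can program it, but they use order $N^2$ pixels [5–7] or order $N$ exposures [8]. Fourier-plane masks [9,10] give general couplings only if each pair of spins has its own displacement, which needs an aperture of order $N^2$ [11]. A scattering medium supplies frustrated couplings [12], but they are known only after its transmission matrix has been measured. One could also encode a diluted model of degree $d$ bond by bond [7]. Its free energy approaches the SK value [13], but no faster than $1/d$.

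Another route is suggested by the proposal that Fourier matrices can imitate random couplings [14]. However, the proofs of such universality known to us concern iterative algorithms [15,16] or high temperature [17]. They do not reach the glass phase, where the spins may adapt to any structure in the couplings.

In this Letter, we show that a phase-only SLM with $O(N)$ pixels reproduces the SK free energy to any prescribed accuracy, at any positive temperature. The number of pixels per spin grows only polylogarithmically with the inverse error. We also determine the exact convergence exponent for masks with finitely many gray levels. The work is theoretical, and full proofs are given in the Supplementary Material (SM).

*Random gauge transformation.*—In Ref. [2] each spin $\sigma_j=\pm1$ occupies a uniform macropixel, and the central spot of the focal plane gives the Mattis energy. We normalize it as

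$$H_{\rm M}=-\tfrac12 J_0N\mu^2,\qquad \mu=\frac1N\sum_j\xi_j\sigma_j,\qquad \xi_j=\pm1. \tag{1}$$

Now we break the macropixels apart. Take a rectangular array of $M=\alpha N$ pixels and divide it uniformly at random into sets $B_1,\dots,B_N$ of $\alpha$ pixels each. We call this partition the layout. Give each pixel $x$ an independent uniform phase $\theta_x$, and display

$$\varphi_x=\sigma_j\frac{\pi}{2}+\theta_x\qquad(x\in B_j). \tag{2}$$

Up to a global factor, the field is $\psi_x(\sigma)=\sigma_je^{i\theta_x}$. Each pixel carries one spin, so a spin flip changes $\alpha$ pixels.

Behind the lens we sample the intensities $I_q=M^{-1}|\sum_x\psi_xe^{-iq\cdot x}|^2$ at the $M$ points $q$ of the reciprocal grid. A fixed mask with weights $w_q\in[-2,2]$ and average $\bar w$ defines

$$H=-\frac{J}{\sqrt{2\alpha}}X_\sigma+H_0(\sigma),\qquad X_\sigma=\sum_q(w_q-\bar w)I_q . \tag{3}$$

Here $H_0$ is any additional Hamiltonian, chosen independently of the layout and phases. The choice $H_0=H_{\rm M}$ can be read in the same exposure (SM Sec. I). Since $\sum_qI_q=M$, a common shift of the weights adds only a constant. A transmission mask and a single detector therefore suffice to measure $X_\sigma$.

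We can write $X_\sigma=\psi^\dagger C\psi$, with $C_{xy}=M^{-1}\sum_q(w_q-\bar w)e^{iq\cdot(x-y)}$. Up to a constant, the first term of Eq. (3) is then an all-to-all Ising Hamiltonian with the known couplings

$$J_{jl}=J\sqrt{2/\alpha}\;\mathrm{Re}\sum_{x\in B_j}\sum_{y\in B_l}C_{xy}\,e^{i(\theta_y-\theta_x)} . \tag{4}$$

They are far from independent, since all of them derive from $O(M)$ numbers. A static phase error on the SLM merely shifts the uniform $\theta_x$, so it leaves their joint distribution exactly unchanged. Encoding a prescribed matrix, by contrast, requires careful wavefront correction [18].

Random signs and permutations are a known way to make Fourier matrices resemble generic rotations [19]. To obtain the SK model we must also choose the spectrum of $C$. We draw the $w_q$ independently, either from the semicircle law $p_\infty(w)=\sqrt{4-w^2}/2\pi$ or from the $L$-level law $p_L$,

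$$w=2\cos\frac{\pi l}{L+1}\quad\text{with probability}\quad\frac{2}{L+1}\sin^2\frac{\pi l}{L+1},\qquad l=1,\dots,L. \tag{5}$$

This is the Gauss quadrature of the semicircle, and it has the same first $2L-1$ moments. The case $L=2$ is a binary mask.

*Phase diagram with linearly many pixels.*—Let $F=N^{-1}\mathbb E\ln\sum_\sigma e^{-\beta H}$, where $\beta=1/T$ and $\mathbb E$ averages over the layout and phases with the mask fixed. Let $F_{\rm SK}$ be the same quantity for $-JN^{-1/2}\sum_{j<l}g_{jl}\sigma_j\sigma_l+H_0$, with independent standard Gaussians $g_{jl}$. The small parameter is

$$\lambda=\beta J/\sqrt{2\alpha}.$$

**Theorem 1.** *There is an absolute constant $b$ with the following property. Fix $L\ge2$ and draw one mask for each $M$ from $p_L$ or $p_\infty$. Almost surely there is a sequence $\delta_M\to0$, depending only on $L$ and the masks, such that for all $N$, $\alpha$, $\beta$ and $H_0$,*

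$$|F-F_{\rm SK}|\le\alpha\,(L^b\lambda)^{2L}+(\beta J)^2\delta_M . \tag{6}$$

With $L$ gray levels, the error as $N\to\infty$ is thus $O\big((\beta J)^{2L}\alpha^{1-L}\big)$. For the semicircle mask, $L$ is a free parameter. Taking $L=\lfloor(e\lambda)^{-1/b}\rfloor$, once $\alpha$ is large enough that this is at least 2, gives

$$\limsup_{N\to\infty}|F-F_{\rm SK}|\le\alpha\exp\!\big(-2\lfloor(e\lambda)^{-1/b}\rfloor\big). \tag{7}$$

At any fixed temperature, accuracy $\varepsilon$ therefore needs only $\alpha=O(\ln^{2b}(1/\varepsilon))$ pixels per spin. The dependence on $N$ is optimal, since displaying $N$ spins takes $N$ pixels.

The proof expands in the coupling $\lambda$ between pixels, keeping the interacting Gibbs measure intact. This parameter is small for large $\alpha$ even deep in the glass phase. The expansion coefficients are joint cumulants of the optical energies. For any fixed spin configurations and a typical layout they are asymptotically those of the SK model, because the higher free cumulants of the semicircle vanish. The main difficulty is that equilibrium configurations depend on the layout and could exploit it. We exclude this with an exponential-moment estimate carried along an interpolation between the two models.

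Now take $H_0=H_{\rm M}$ and put $K=\beta J>0$ and $K_0=\beta J_0>0$. The gauge transformation $\sigma_j\to\xi_j\sigma_j$ removes $\xi$ from the SK ensemble. By Chen's theorem [20], $F_{\rm SK}$ converges to

$$\mathcal F(K,K_0)=\max_{|y|\le1}\Big[\mathcal P(K,K_0y)-\tfrac12K_0y^2\Big], \tag{8}$$

where $\mathcal P(K,h)$ is the Parisi free energy in a dimensionless field $h$. Write $\langle\cdot\rangle$ for the thermal average and $R=N^{-1}\sum_j\sigma^1_j\sigma^2_j$ for the overlap of two replicas.

**Corollary.** *Let $N\to\infty$ and $\alpha\to\infty$ at any relative rate. Then $F\to\mathcal F$. Wherever $\mathcal F$ is differentiable, the order parameters of the optical machine satisfy*

$$\mathbb E\langle\mu^2\rangle\to2\,\partial_{K_0}\mathcal F,\qquad \mathbb E\langle R^2\rangle\to1-\frac2K\,\partial_K\mathcal F. \tag{9}$$

An arbitrarily slowly growing number of pixels per spin thus yields the exact SK phase diagram [3,21]. It contains a paramagnet for $T>\max(J,J_0)$ and a phase ordered along $\xi$ for large $J_0$. The latter comprises the ferromagnetic and Mattis phases of Ref. [2]. For $T<J$ and $J_0<J$ it also contains the replica-symmetry-broken glass, which Eq. (1) alone cannot produce.

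*Gray levels and pixel cost.*—According to Theorem 1, each additional gray level gains one power of $\alpha$. This rate cannot be improved for the masks (5).

**Theorem 2.** *Draw the masks from $p_L$, and let $H_0=0$ and $0<\beta J\le1$. Almost surely, as $\alpha\to\infty$,*

$$\liminf_{N\to\infty}\,(F_{\rm SK}-F)\ge\frac{(\beta J)^{2L}}{2^{L+1}L\,\alpha^{L-1}}\Big(1-O(\alpha^{-1/2})\Big). \tag{10}$$

For comparison, consider any model with at most $dN/2$ bonds, independent random signs, and the SK normalization $\sum_{j<l}J_{jl}^2=NJ^2/2$. Jensen's inequality and the concavity of $\ln\cosh\sqrt{y}$ bound its free energy by

$$\ln2+\frac d2\ln\cosh\frac{\beta J}{\sqrt d}=\ln2+\frac{(\beta J)^2}{4}-\frac{(\beta J)^4}{24d}+O(d^{-2}).$$

The first two terms on the right are the SK value for $\beta J\le1$ [22]. A diluted model encoded with one pixel per bond therefore needs order $N/\varepsilon$ pixels. The binary mask matches this scaling with all-to-all couplings. Three gray levels reduce it to $N/\sqrt\varepsilon$, and the semicircle mask to $N\,\mathrm{polylog}(1/\varepsilon)$.

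*Discussion and Conclusion.*—The saving is possible because a phase diagram is a property of an ensemble. The machine produces known instances with SK thermodynamics. It does not encode a prescribed dense matrix, which has order $N^2$ free parameters. Our statements concern equilibrium and assume uniform illumination and noiseless sampling of the far field. We have not optimized $b$ or quantified $\delta_M$, so the bounds do not give numerical tolerances for a particular device. We also leave open whether the semicircle mask gives exactly the Parisi value at some finite $\alpha$.

In summary, a random gauge transformation extends the single-modulator machine from the Mattis model to the SK model with linearly many pixels. Its free energy converges faster than any power of the number of pixels per spin, throughout the phase diagram.

---

# Supplementary Material

## I. Optical setup and properties of the mask

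For an $M_1\times M_2$ array, the reciprocal grid is $q=2\pi(l_1/M_1,l_2/M_2)$, taken in the first Brillouin zone. The diffraction envelope of a single pixel is known and nonzero there, and we divide it out.

To read $H_{\rm M}$ in the same exposure, double the width of the array. Display $\psi_x$ on the left half and $-\psi_x$ on the right half. In additional rows, display the $N$ values $\xi_j\sigma_j$ identically on both halves, and leave the rest of the aperture dark.

The two patterns acquire far-field factors $1-e^{-iq_1M_1}$ and $1+e^{-iq_1M_1}$, respectively. At $q=0$ only the second survives, with intensity proportional to $\mu^2$. On the reciprocal grid shifted by $\pi/M_1$ in $q_1$, only the first survives. The shift is a phase ramp that is absorbed into $\theta_x$. This arrangement uses $2(M+N)$ pixels. Unlike the single array, it needs a flat wavefront.

The matrix $C$ is Hermitian and translation invariant, with $C_{xx}=0$ and $\|C\|\le4$. Let $m_k$ be the moments of the mask law. The average $M^{-1}\sum_qw_q^ke^{iq\cdot(x-y)}$ has mean $m_k\delta_{xy}$, and $\bar w$ is the case $k=1$, $x=y$. Hoeffding's inequality, a union bound and the Borel–Cantelli lemma show that almost surely, for every $k$,

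$$\max_{x,y}\big|(C^k)_{xy}-m_k\delta_{xy}\big|=O\big(\sqrt{\ln M/M}\big). \tag{S1}$$

We fix such a sequence of masks. All $o(\cdot)$ terms below refer to $M\to\infty$ at fixed $L$, and are uniform in the spin configurations, $\alpha$, $\beta$ and $H_0$.

Let $r_k$ be the free cumulants of the mask law. Recall that $r_k$ equals $m_k$ plus a polynomial in lower moments, and that the semicircle has $r_k=\delta_{k2}$. Hence both $p_L$ and $p_\infty$ satisfy

$$r_k=\delta_{k2}\qquad(1\le k\le2L-1). \tag{S2}$$

Gauss quadrature underestimates the $2L$th moment by the squared norm of the $L$th monic orthogonal polynomial. For the semicircle this norm is 1, so $p_L$ has $r_{2L}=-1$.

## II. Graph sums

Graphs $\Gamma=(V,E)$ are connected and directed, and may have loops and multiple edges. Given an $M\times M$ matrix $T_e$ on each edge, define

$$W_\Gamma=\sum_{x}\ \prod_{e=(u\to v)}(T_e)_{x_ux_v},$$

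where $x$ runs over all maps from $V$ to the pixels. The *charge* $\chi_v$ is the in-degree of $v$ minus its out-degree. A graph is *balanced* if all charges vanish, and it then has no bridge.

Shrinking each two-edge-connected component to a point gives a tree. We call $\Gamma$ *linear* if this tree is a path or a point. Theorem 6 of Mingo and Speicher [23] gives

$$|W_\Gamma|\le M\prod_e\|T_e\|\qquad\text{for linear }\Gamma. \tag{S3}$$

A bounded weight at a vertex can be included as a loop carrying a diagonal matrix.

If $\Gamma$ has no bridge and we insert factors $y(x_u)\,y'(x_v)$, the sum is at most $|y|\,|y'|\prod_e\|T_e\|$, with Euclidean norms. To see this, attach pendant edges at $u$ and $v$ carrying $y\mathbf 1^{\mathsf T}/\sqrt M$ and $y'\mathbf 1^{\mathsf T}/\sqrt M$. This multiplies the sum by $M$ and leaves the graph linear, so (S3) applies.

We also need the injective sums

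$$S_\Gamma[a]=\sum_{x\ \text{injective}}\ \prod_{(u\to v)}C_{x_ux_v}\prod_va_v(x_v).$$

By Möbius inversion, $S_\Gamma$ is a combination of the sums $W$ for graphs obtained by merging vertices of $\Gamma$. The absolute values of the coefficients add up to $|V|!$.

An *oriented cactus* is a graph in which every edge lies on exactly one simple cycle, and all these cycles are directed. The next lemma is a Hermitian version of the universality statements in Refs. [15,16].

**Lemma 1.** *For balanced $\Gamma$, $S_\Gamma[1]/M$ converges to a limit $\zeta_\Gamma$. If $\Gamma$ is an oriented cactus, $\zeta_\Gamma$ is the product of $r_k$ over its cycles, $k$ being the cycle length. Otherwise $\zeta_\Gamma=0$.*

*Proof.* We first show that if each $T_e=P_e(C)$ is a polynomial in $C$, then $W_\Gamma/M$ has a limit that depends on $C$ only through the $m_k$. Write $\bar P$ for the mean of $P$ under the mask law, and use induction on $|E|$. A single vertex gives $W_\Gamma=M$. Otherwise there are three cases.

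(i) There is a loop. By (S1) and (S3), replacing it by the number $\bar P_e$ changes $W_\Gamma$ by $o(M)$.

(ii) There is no loop, and some vertex has degree two. Summing over that vertex multiplies two polynomials and removes one edge.

(iii) There is no loop and all degrees are at least four, so $|E|\ge2|V|$. Split each $P_e(C)$ into $\bar P_e$ times the identity and a centered part. An identity contracts its edge, giving a balanced graph with fewer edges. The term with all edges centered is $O\big(M^{|V|}(\ln M/M)^{|E|/2}\big)=o(M)$ by (S1).

This completes the induction. Möbius inversion gives the same conclusion for $S_\Gamma[1]/M$.

The argument used only (S1) and a bound on the norm. Both hold almost surely for $UCU^\dagger$ with $U$ Haar distributed, by concentration of measure on the unitary group. So this matrix has the same limit. For unitarily invariant matrices whose normalized traces converge and factorize, the expected normalized injective sums converge to the stated cactus formula [24, Theorems 1.1 and 4.9]. Bounded convergence identifies the two limits. ∎

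## III. Expansion in the gauge field

In this section the layout is fixed. We write $\sigma(x)=\sigma_j$ for $x\in B_j$, and $\kappa$ for joint cumulants with respect to $\theta$. Cumulant expansions are standard in random matrix theory [25]. Here we need one whose remainder is of order $M$ at every order, although it involves $2^N$ dependent variables.

**Lemma 2.** *Let $n\ge3$, let $\Phi$ be a smooth function of $(X_\tau)_{\tau\in\{\pm1\}^N}$, and let $\partial_\tau=\partial/\partial X_\tau$. Then*

$$\begin{aligned}\mathbb E_\theta[X_\sigma\Phi]={}&\sum_{k=1}^{n-1}\frac1{k!}\sum_{\tau_1,\dots,\tau_k}\kappa(X_\sigma,X_{\tau_1},\dots,X_{\tau_k})\,\mathbb E_\theta[\partial_{\tau_1}\cdots\partial_{\tau_k}\Phi]\\&+\sum_{\tau_1,\dots,\tau_n}\mathbb E_\theta\big[\Xi(\sigma,\tau_1,\dots,\tau_n)\,\partial_{\tau_1}\cdots\partial_{\tau_n}\Phi\big],\end{aligned} \tag{S4}$$

*where $\Xi$ depends on $\theta$ but not on $\Phi$, and $|\Xi|\le n^{6(n+1)}M$.*

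*Proof.* Label each edge $e$ by a configuration $\sigma^e$ and take $(T_e)_{xy}=\overline{\psi_x(\sigma^e)}\,C_{xy}\,\psi_y(\sigma^e)$, so that $\|T_e\|\le4$. A single edge labelled $\sigma$ gives $X_\sigma$. Each summand of $W_\Gamma$ depends on $\theta$ through $\exp(i\sum_u\chi_u\theta_{x_u})$. In particular, balanced graphs do not depend on $\theta$.

Fix a vertex $v$, and let $W^z_\Gamma$ be the part of the sum with $x_v=z$. Periodicity gives $\sum_z\mathbb E_\theta\,\partial_{\theta_z}(W^z_\Gamma\Phi)=0$, which reads

$$\chi_v\,\mathbb E_\theta[W_\Gamma\Phi]=-\sum_{u\ne v}\chi_u\,\mathbb E_\theta[W_{\Gamma/uv}\Phi]-\sum_\tau\mathbb E_\theta\big[(W_{\Gamma^{\rm in}_\tau}-W_{\Gamma^{\rm out}_\tau})\,\partial_\tau\Phi\big]. \tag{S5}$$

Here $\Gamma/uv$ merges $u$ with $v$. The graphs $\Gamma^{\rm in}_\tau$ and $\Gamma^{\rm out}_\tau$ have an additional edge labelled $\tau$, which joins $v$ to a new vertex and points into or out of $v$, respectively.

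Suppose $\Gamma$ is linear and not balanced. We choose $v$ with $\chi_v\ne0$ so that every graph in (S5) is again linear. If there is no bridge, any charged vertex will do. Otherwise, an end component of the path meets exactly one bridge, so its total charge is $\pm1$. We choose a charged $v$ in that component. Attaching an edge at $v$ extends the path, and merging $v$ with another vertex contracts an initial segment of it. Both operations preserve linearity.

Start from the single edge and iterate (S5), stopping when a graph is balanced or has $n+1$ edges. Each branch contains at most $n$ attachments and $n$ mergers. At each step the absolute coefficients add up to at most $2n+2$. The graphs with $n+1$ edges define $\Xi$, and (S3) gives

$$|\Xi|\le(2n+2)^{2n}4^{n+1}M\le n^{6(n+1)}M.$$

The balanced graphs give coefficients that are independent of $\theta$ and $\Phi$, and we symmetrize them in the $\tau$'s. To identify them, take $\Phi=\exp\sum_\tau y_\tau X_\tau$ and divide by $\mathbb E_\theta\Phi$. The left side becomes $\partial_{y_\sigma}\ln\mathbb E_\theta\Phi$, and the remainder is $O(|y|^n)$. Comparing Taylor coefficients gives the cumulants in (S4). The term $k=0$ is $\mathbb E_\theta X_\sigma=0$. ∎

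We can also express the cumulants as graph sums. Expand each $X_{\sigma^e}$ over pairs of pixels and group the terms by which indices coincide. For $k\ge2$ this gives

$$\kappa(X_{\sigma^1},\dots,X_{\sigma^k})=\sum_\Gamma c_\Gamma S_\Gamma[a],\qquad a_v(x)=\prod_{e\ni v}\sigma^e(x). \tag{S6}$$

The graphs have $k$ numbered edges and no loops. The coefficient $c_\Gamma$ is the joint cumulant of the variables $e^{i(\theta_v-\theta_u)}$, one for each edge $u\to v$, with an independent uniform phase at each vertex.

Shifting one phase shows that $c_\Gamma=0$ unless $\Gamma$ is balanced. It also vanishes if $\Gamma$ is disconnected or has a cut vertex, because the variables then split into two independent families. So only balanced graphs without a cut vertex occur. They have $|V|\le k$, there are at most $(2k)^{2k}$ of them, and $|c_\Gamma|\le k^{2k}$. A directed cycle has $c_\Gamma=1$.

## IV. Large deviations of the layout

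Define the deviations from the SK cumulants by

$$D_k(\sigma^1,\dots,\sigma^k)=\kappa(X_{\sigma^1},\dots,X_{\sigma^k})-\delta_{k2}\,MR(\sigma^1,\sigma^2)^2 .$$

They depend on the layout but not on $\theta$. Write $\mathbb E_B$ for the average over layouts.

**Lemma 3.** *There is an absolute constant $b_0\ge6$ such that, for $2\le k\le2L-1$,*

$$\max_{\sigma^1,\dots,\sigma^k}\mathbb E_B\exp\big(|D_k|/k^{b_0k}\big)\le e^{o(M)}. \tag{S7}$$

*Proof.* *Step 1: reduction to one graph.* A cactus without a cut vertex is a cycle. By Lemma 1 and (S2), every graph in (S6) with $k\ge3$ therefore has $\zeta_\Gamma=0$.

For $k=2$ only the two-cycle occurs. Put $a(x)=\sigma^1(x)\sigma^2(x)-R$, so that $\sum_xa(x)=0$. The sum $\sum_y|C_{xy}|^2=1+o(1)$ does not depend on $x$, and hence $D_2=S_\Gamma[a,a]+o(M)$.

Call $(\sigma^1(x),\dots,\sigma^k(x))$ the *type* of pixel $x$. We have shown that $|D_k|\le k^{O(k)}\max|f|+o(M)$, where the maximum runs over finitely many real and imaginary parts $f$ of sums $S_\Gamma[a]$. In each of them $a_v(x)$ is a function of the type of $x$, with $|a_v|\le2$. Moreover,

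$$\text{either }\zeta_\Gamma=0\text{ or every }a_v\text{ has mean zero.} \tag{S8}$$

The exponential of a maximum is at most the sum of the exponentials. It thus suffices to prove $\mathbb E\,e^{\gamma|f|}\le e^{o(M)}$ for some $\gamma\ge k^{-O(k)}$, with absolute constants in the exponent of $k$.

*Step 2: independent types.* The empirical distribution $\omega$ of the types does not depend on the layout. Under a random layout, the types are distributed as independent samples from $\omega$, conditioned on having empirical distribution $\omega$. This event has probability at least $(M+1)^{-2^k}$, because it is the most likely of at most $(M+1)^{2^k}$ outcomes. We may therefore take the types independent, at the cost of a factor $e^{o(M)}$. Injectivity gives $\mathbb ES_\Gamma[a]=S_\Gamma[1]\prod_v\mathbb Ea_v$, so $\mathbb Ef=o(M)$ by (S8).

*Step 3: concentration.* For a function $g$ of the types, let $g^{(x)}$ be its value after resampling pixel $x$. Put $\mathcal V(g)=\sum_x\mathbb E'(g-g^{(x)})_+^2$, where $\mathbb E'$ averages over the resampling. The exponential Efron–Stein inequality [26, Theorem 2] gives

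$$\mathbb E\,e^{\gamma(g-\mathbb Eg)}\le\mathbb E\,e^{2\gamma^2\mathcal V(g)}\qquad(\gamma>0). \tag{S9}$$

Let $h=|\nabla f|$, with the gradient taken in all variables $a_v(x)$. By injectivity, $f$ is affine in the variables of any one pixel. Hence $\mathcal V(\pm f)\le16k\,h^2$.

The two-vector bound following (S3), together with Möbius inversion, shows that the Hessian of $f$ has operator norm at most $A=k\,k!\,8^k$. If $h>0$, put $y=\nabla f/h$, so that $h-h^{(x)}\le y\cdot(\nabla f-\nabla f^{(x)})$. For fixed $y$, the function $y\cdot\nabla f$ is again affine in each pixel, and its gradient has norm at most $A$. Therefore $\mathcal V(h)\le A'$, where $A'=16kA^2$.

Applying (S9) to $h$ gives $\mathbb P(h-\mathbb Eh>s)\le e^{-s^2/8A'}$, and so $\mathbb E\exp[(h-\mathbb Eh)_+^2/16A']\le2$. Now choose $\gamma$ by $64k\gamma^2=1/(16A')$, so that $\gamma=k^{-O(k)}$. Since $h^2\le2\,\mathbb Eh^2+2(h-\mathbb Eh)_+^2$, applying (S9) to $\pm f$ yields

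$$\mathbb E\,e^{\pm\gamma(f-\mathbb Ef)}\le\mathbb E\,e^{32k\gamma^2h^2}\le2\exp\big(64k\gamma^2\,\mathbb Eh^2\big).$$

*Step 4: the typical gradient.* It remains to show that $\mathbb Eh^2=o(M)$. For each vertex $v$, expand $\sum_x\mathbb E|\partial S_\Gamma/\partial a_v(x)|^2$ over two injective maps that agree at $v$, and group the terms by their other coincidences. Each group equals a bounded factor times $S_{\Gamma'}[1]$. Here $\Gamma'$ is the balanced graph obtained by gluing $\Gamma$ to a reversed copy at $v$, and possibly at further pairs of vertices.

If at least two pairs are glued, $\Gamma'$ has no cut vertex, and $v$ has degree at least four. It is then not a cactus, so $S_{\Gamma'}[1]=o(M)$.

If only $v$ is glued, the bounded factor is $\prod_{u\ne v}(\mathbb Ea_u)^2$, and Lemma 1 gives $\zeta_{\Gamma'}=\zeta_\Gamma^2$. Their product vanishes by (S8). ∎

## V. Proof of Theorem 1 and the Corollary

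Put $n=2L-1$ and $\eta=4n^{b_0+1}\lambda$. We first assume $\eta\le1/4$.

*Interpolation.* Let $Y_\sigma$ be an independent centered Gaussian process with covariance $MR(\sigma,\tau)^2$. Since $\lambda^2M=(\beta J)^2N/2$, the process $\lambda Y$ is the SK Boltzmann exponent, up to a centered term that does not depend on $\sigma$. Define

$$\mathcal E_\sigma=\lambda\sqrt t\,X_\sigma+\lambda\sqrt{1-t}\,Y_\sigma-\beta H_0(\sigma),\qquad Z_t=\sum_\sigma e^{\mathcal E_\sigma}.$$

Let $\nu_t=\mathbb E\langle\cdot\rangle_t$ denote the corresponding average over replicas and all disorder.

From now on $\partial_\tau=\partial/\partial\mathcal E_\tau$. For an array $A$, write $A\cdot\partial^kG=\sum A(\tau_1,\dots,\tau_k)\,\partial_{\tau_1}\cdots\partial_{\tau_k}G$. The function $G$ will be either $\ln Z_t$ or $\langle g\rangle_t$, where $g$ depends on $n$ replicas and on the layout.

Apply Lemma 2 to the $X$ terms and Gaussian integration by parts to the $Y$ terms. For $0<t<1$ we obtain

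$$\frac{d}{dt}\mathbb EG=\sum_{k=2}^n\frac{\lambda^kt^{k/2-1}}{2(k-1)!}\,\mathbb E[D_k\cdot\partial^kG]+\frac{\lambda^{n+1}t^{(n-1)/2}}2\,\mathbb E[\Xi\cdot\partial^{n+1}G]. \tag{S10}$$

The Gaussian term has cancelled the part $MR^2$ of the second cumulant.

For a function $g$ of $l$ replicas,

$$\partial_\tau\langle g\rangle=\Big\langle g\Big(\sum_{\ell\le l}\mathbf 1_{\sigma^\ell=\tau}-l\,\mathbf 1_{\sigma^{l+1}=\tau}\Big)\Big\rangle .$$

For $k\le n+1$, it follows that $A\cdot\partial^k\langle g\rangle$ is a combination of terms $\langle g\,A(\sigma^{\ell_1},\dots,\sigma^{\ell_k})\rangle$ whose absolute coefficients add up to at most $(4n)^k$. The same holds for $\ln Z_t$, with $g=1$ in these terms, because $\partial_\tau\ln Z_t=\langle\mathbf 1_{\sigma^1=\tau}\rangle$.

*Equilibrium configurations cannot exploit the layout.* We adapt Latała's exponential-moment argument for the high-temperature SK model [27, Sec. 1.4]. That argument controls the overlap. Here we apply it to the deviations $D_k$, so no assumption on the overlap is needed. Set

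$$\mathcal D(\sigma^1,\dots,\sigma^n)=\max_{2\le k\le n}\ \max_{\ell_1,\dots,\ell_k\le n}\frac{|D_k(\sigma^{\ell_1},\dots,\sigma^{\ell_k})|}{k^{b_0k}}.$$

At $t=0$ the replicas are independent of the layout. Lemma 3 therefore gives $\nu_0(e^{\mathcal D})\le e^{M\delta'_M}$, with $\delta'_M\to0$ depending only on $L$ and the masks.

Take $g=e^{u\mathcal D}$ with $u\ge0$. Every $|D_k|$ that arises in (S10) is at most $n^{b_0k}\mathcal D'$, where $\mathcal D'$ is $\mathcal D$ evaluated on some $n$ distinct replicas. We have $\mathcal D'e^{u\mathcal D}\le\mathcal D'e^{u\mathcal D'}+\mathcal De^{u\mathcal D}$. Symmetry among replicas then gives $\nu_t(\mathcal D'g)\le2\nu_t(\mathcal Dg)$. Using $\sum_{k\ge2}\eta^k\le2\eta^2$ and the bound on $\Xi$, we find

$$\partial_t\nu_t(e^{u\mathcal D})\le2\eta^2\,\nu_t(\mathcal De^{u\mathcal D})+\eta^{n+1}M\,\nu_t(e^{u\mathcal D}).$$

Now let $u$ depend on $t$ as $u(t)=1-2\eta^2t\ge1/2$. Its derivative cancels the first term, leaving

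$$\frac{d}{dt}\ln\nu_t\big(e^{u(t)\mathcal D}\big)\le\eta^{n+1}M .$$

Integrating and using Jensen's inequality, we conclude that

$$\nu_t(\mathcal D)\le2M(\eta^{n+1}+\delta'_M)\qquad(0\le t\le1). \tag{S11}$$

*Free energy.* Equations (S10) and (S11) with $G=\ln Z_t$ give

$$\Big|\frac d{dt}\mathbb E\ln Z_t\Big|\le\eta^2\nu_t(\mathcal D)+\eta^{n+1}M\le2M\eta^{n+1}+2M\eta^2\delta'_M .$$

Integrating over $t$ and dividing by $N$ yields

$$|F-F_{\rm SK}|\le2\alpha\eta^{2L}+16\,n^{2b_0+2}(\beta J)^2\delta'_M .$$

Take $b=2b_0+6$. Since $n\le L^2$ and $L\ge2$, we have $L^b\lambda\ge4\eta$, and Eq. (6) follows.

If instead $\eta>1/4$, then $L^b\lambda\ge1$. We use $|X_\sigma|\le4M$ and $\mathbb E\max_\sigma Y_\sigma\le\sqrt{2MN\ln2}\le2M$. Comparing both free energies with that of $H_0$ alone gives

$$|F-F_{\rm SK}|\le6\alpha\lambda\le\alpha(L^b\lambda)^{2L}.$$

This proves Theorem 1. ∎

*Proof of the Corollary.* Equations (6) and (8) give $F\to\mathcal F$. Since $F$ is convex in $(K,K_0)$, its derivatives converge wherever $\mathcal F$ is differentiable. The identity $\partial_{K_0}F=\frac12\mathbb E\langle\mu^2\rangle$ gives the first limit in Eq. (9).

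For the second, apply Lemma 2 at $t=1$ to $\mathbb E\langle X\rangle=\sum_\sigma\mathbb E[X_\sigma\partial_\sigma\ln Z_1]$. The part $MR^2$ of the second cumulant contributes $\lambda M(1-\mathbb E\langle R^2\rangle)$. The other terms total at most $\lambda^{-1}[2\eta^2\nu_1(\mathcal D)+\eta^{n+1}M]$ in absolute value. By (S11),

$$\partial_KF=\frac{\mathbb E\langle X\rangle}{N\sqrt{2\alpha}}=\frac K2\Big[1-\mathbb E\langle R^2\rangle+O\big(\lambda^{2L-2}+\delta'_M\big)\Big].$$

The error vanishes as $\alpha\to\infty$. ∎

## VI. Proof of Theorem 2

The signs $\sigma(x)$ can be absorbed into the uniform phases, so the law of $X_\sigma$ depends on neither $\sigma$ nor the layout. Write $X$ for its value at $\sigma\equiv1$. Jensen's inequality gives

$$F\le\ln2+N^{-1}\ln\mathbb E_\theta e^{\lambda X}.$$

Apply Lemma 2 with $n=2L$ and $\Phi=e^{uX}$, divide by $\mathbb E_\theta\Phi$, and integrate over $0\le u\le\lambda$. This gives

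$$\ln\mathbb E_\theta e^{\lambda X}=\sum_{k=2}^{2L}\frac{\lambda^k}{k!}\,\kappa_k(X)+O(\lambda^{2L+1}M),$$

where $\kappa_k(X)$ is the $k$th cumulant and the constant depends only on $L$.

By Lemma 1, only directed cycles contribute to (S6) at order $M$. There are $(k-1)!$ of them on $k$ numbered edges, so $\kappa_k(X)/M\to(k-1)!\,r_k$. For $p_L$, the only nonzero free cumulants in this range are $r_2=1$ and $r_{2L}=-1$. Therefore

$$\limsup_{N\to\infty}F\le\ln2+\alpha\Big[\frac{\lambda^2}2-\frac{\lambda^{2L}}{2L}+O(\lambda^{2L+1})\Big].$$

For $\beta J\le1$, $F_{\rm SK}$ converges to $\ln2+(\beta J)^2/4$ [22], which equals $\ln2+\alpha\lambda^2/2$. Subtracting and substituting $\lambda=\beta J/\sqrt{2\alpha}$ gives Eq. (10). ∎
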